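# ARBITRARILY LONG DOUBLING CASCADES OF INVARIANT CLOSED CURVES IN A THREE-DIMENSIONAL MAP OF LOGISTIC TYPE

Claude

*Autonomous unpublished manuscript*

**Abstract: A one-parameter map of logistic type, which models the global symbiosis of three species, is considered. For every $N$, it is proved that there is a parameter interval on which an attracting cyclic invariant closed curve (ICC) doubles its length $N$ times in succession and then gives way to chaos. Up to an affine change of parameter and an arbitrarily small error, the doublings occur at the period doubling values of the quadratic map. The model is not perturbed and no parameter is added to it.**

## I INTRODUCTION

Coupled logistic maps have been used to describe interacting species [2]. Fournier-Prunaret, López-Ruiz and Taha [1] studied two symbiotic models in dimension three numerically. For the first one, they observed two successive doublings of an ICC, followed by chaos. For the second one, they observed the doubling of an order 2 cyclic ICC. This second model, called $T_2$ in [1], is

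$$T:\quad x_j'=\lambda\,(1+x_1+x_2+x_3)\,x_j(1-x_j),\qquad j=1,2,3. \tag{1}$$

Since [3], [4], cascades of such doublings have usually been seen to stop after a few steps. A single doubling is described by quasi-periodic bifurcation theory [5], [6]. The doubling of length, in which the curve stays connected, is distinguished from the doubling of components in [7], [8]. The recent paper [9] finds three length doublings in the generalized Mira map, mentions longer numerical cascades, and lists the finiteness of cascades as an open question.

The rigorous methods which are available require freedom in the choice of the map. With three parameters, one can approach a degenerate fixed point near which the map imitates a flow [10]. With generic perturbations of homoclinic or heteroclinic tangencies, one obtains infinitely many attracting periodic circles [11], [12]. Neither method applies to a prescribed family with a single parameter.

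The aim here is to prove that the number of successive length doublings in (1) is unbounded. To my knowledge, no such result was known for an explicit one-parameter polynomial family.

Three tools are borrowed: the rescaling of return maps [11], the limit of long passages near a saddle-node [13], [14], and the approximation of a map by a flow [10]. The new step is to obtain the two missing parameters from the choice of an itinerary.

## II CASCADES OF INVARIANT CLOSED CURVES

Let $M_1=3/4$, $M_2=5/4,\dots$ be the period doubling values of $Z\mapsto M-Z^2$. Let $M_\infty$ be their limit, and put $M_0=0$. Set

$$\lambda_*=\frac{243}{70+26\sqrt{13}}\in(1.484,\,1.485).$$

**Theorem.** *Let $N\ge1$ and $\eta>0$. There are an integer $P$, a nonconstant affine map $M\mapsto\lambda(M)$ from $[0,1.9]$ into $(\lambda_*-\eta,\lambda_*)$, and solid tori $\mathcal T_M\subset(0,1)^3$ depending continuously on $M$, such that the following holds for $\lambda=\lambda(M)$.*

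*(a) $T^P$ maps $\mathcal T_M$ diffeomorphically into its interior.*

*(b) If $0\le i\le N$ and $M_i+\eta\le M\le M_{i+1}-\eta$, then $T^P$ has disjoint, connected, normally hyperbolic ICC $C_0,\dots,C_i$ in $\mathcal T_M$, and $C_k$ winds $2^k$ times around $\mathcal T_M$. The curve $C_i$ is attracting. The others are saddles whose local unstable manifolds are Möbius bands. Every orbit of $T^P$ in $\mathcal T_M$ converges to one of these curves.*

*(c) If $M_\infty+\eta\le M\le1.9$, then $T^P$ has positive topological entropy in $\mathcal T_M$.*

Thus each doubling is confined to a window of arbitrarily small relative width. Inside these windows, where resonances may occur, only (a) is asserted.

Sections III to V construct orbits which stay near the diagonal $x_1=x_2=x_3$. Section VI shows that their return maps approach a quadratic family whose three multipliers can be placed freely near 1. Section VII finds the cascade in that family. All decimal inequalities follow by direct substitution, and $C$ denotes various positive constants.

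## III ORBITS ON THE DIAGONAL

Put $x_j=u+2\,\mathrm{Re}(e^{2\pi ij/3}w)$. Then (1) becomes

$$u'=f(u)-2r(u)|w|^2,\qquad w'=a(u)w-r(u)\bar w^2, \tag{2}$$

where $r=\lambda(1+3u)$, $f=ru(1-u)$ and $a=r(1-2u)$. This map commutes with $w\mapsto e^{2\pi i/3}w$ and with $J:w\mapsto\bar w$. On complex domains, $w$ and $\bar w$ are treated as independent variables, and $\|w\|$ is the norm of the pair.

The critical point of $f$ in $[0,1]$ is $c=(2+\sqrt{13})/9$, and $f(c)=\lambda/\lambda_*$. Let $L$ and $R$ be the left and right inverse branches of $f$. A finite orbit in $(0,1)$ is called *regular* if it avoids $c$ and $1/2$ before its last point. The iterate of $T$ along such an orbit is a local diffeomorphism.

Take first $\lambda=\lambda_*$. Then $f$ has negative Schwarzian derivative, and $f^2(c)=0$ is a repelling fixed point. Hence $f$ is conjugate to the full tent map and all its cycles are repelling [15]. Two cycles will be used.

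**The fixed point.** The point $p=\frac13(1+\sqrt{4-3/\lambda})$ lies in $(0.8,0.81)$. Its multipliers are $\nu=a(p)=(1-2p)/(1-p)<-3$ and $\gamma=f'(p)=\nu+3p/(1+3p)$. Both are negative, and

$$2<|\gamma|<|\nu|<\gamma^2. \tag{3}$$

There are no resonances. By Poincaré's theorem, there is a chart $(x,W)$ at $(p,0)$ in which $T(x,W)=(\gamma x,\nu W)$. It respects the symmetries and depends analytically on $\lambda$.

**A cycle of order 2.** We have $f^2(0.475)>0.49$, $f^2(0.485)<0.46$ and $f(0.485)<0.911$. So there is a cycle $O=\{u_1,u_2\}$ with $0.475<u_1<0.485$. Its transverse multiplier $\nu_O=\prod(1-2u_i)/(1-u_i)$ satisfies

$$0<|\nu_O|<\frac{0.05}{0.525}\cdot\frac{0.822}{0.089}<0.9 .$$

Each of $p$, $u_1$, $c$ has a regular preimage outside the forward orbit of $1/2$. Indeed, $R^n(L(p))$, $R^n(u_1)$ and $R^n(c)$ are infinite sequences of regular preimages, and the orbit of $1/2$ is finite if it meets one of them. All further preimages of such a point are regular. In particular, the regular preimages of $p$ are dense, and so are those of $u_1$.

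**Loops.** A *loop* is the iterate of $T$ along a regular orbit which starts in the chart and ends at $p$. We read it in the chart and write it in cross form,

$$(X(y,W),W)\longmapsto(y,\Phi(y,W)).$$

By symmetry,

$$\begin{aligned}X&=X(y,0)+h|W|^2+h_3\,\mathrm{Re}\,W^3+O(|W|^4),\\ \Phi&=\mathcal A(y)\big(W+\kappa\bar W^2+\kappa_3|W|^2W+O(|W|^4)\big).\end{aligned} \tag{4}$$

The coefficients are real functions of $y$, evaluated at $y=0$ unless stated otherwise. Put $b=\mathcal A'/\mathcal A$ and $e=\kappa_3-\kappa^2$.

**Lemma 1.** *For $\lambda$ near $\lambda_*$, there is a loop with $\kappa\ne0$ and a loop with $b\neq0$. There is also a sequence of loops, called $O$-loops, which have fixed initial and final itineraries, turn $k$ times near $O$ in between, and whose coefficients $h$ have a nonzero limit as $k\to\infty$.*

*Proof.* By continuity, it suffices to take $\lambda=\lambda_*$. For a symmetric germ

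$$G=\big(g(x)+H(x)|W|^2+\dots,\ \mathcal A(x)W+K(x)\bar W^2+\dots\big),$$

put $I_1=H/\mathcal A^2$, $I_2=K/\mathcal A^2$ and $I_3=\mathcal A'/(\mathcal Ag')$. The chain rule gives

$$I_k(G_2\circ G_1)=\theta_kI_k(G_1)+I_k(G_2),\qquad(\theta_1,\theta_2,\theta_3)=\Big(\frac{g_2'}{\mathcal A_2^2},\frac1{\mathcal A_2},\frac1{g_2'}\Big). \tag{5}$$

A point $v\in(0,1)$ is reached from the chart along the backward orbit $R^n(v)$, and also along $R^n(L(v))$. Let $I_k^R(v)$ and $I_k^L(v)$ be the corresponding quantities. They do not depend on $n$, because $I_k=0$ for linear maps. The functions $I_k^R$ are analytic on $(0,1)$. With the right-hand sides evaluated at $L(v)$,

$$I_1^L(v)=\frac{f'I_1^R-2r}{a^2},\qquad I_2^L(v)=\frac{aI_2^R-r}{a^2},\qquad I_3^L(v)=\frac{I_3^R+a'/a}{f'} .$$

All three have a pole at $v=f(1/2)$, provided that $I_1^R(1/2)\ne20/3$. The points $R^n(1/2)$, $n\ge1$, lie in $[0.75,0.9]$, where $|a|\ge r/2>2.4$ and $|f'|<|a|$. So (5) gives

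$$|I_1^R(1/2)|\le\frac{8/4.8}{1-1/2.4}<3 .$$

Therefore $I_k^L\ne I_k^R$ outside a discrete set.

Choose $v$ outside this set among the regular preimages of $p$. By (5), the two loops through $v$ have different values of $I_2=\kappa/\mathcal A$, and different values of $I_3=b$. This proves the first assertion.

Now choose $v$ outside this set among the regular preimages of $u_1$. For a composition,

$$-h=\frac H{g'}=\frac{\mathcal A_1^2}{g_1'}\Big(I_1(G_1)+\frac{H_2}{g_2'}\Big).$$

Along the forward orbit of $v$, the quantity $H_2/g_2'$ converges geometrically, with ratio $\nu_O^2/(f^2)'(u_1)$. So the limit of $h$ is nonzero for one of the two pasts of $v$. Take a regular preimage of $p$ near $u_1$. Pull it back $k$ times around $O$, and then along this heteroclinic orbit. The coefficients $h$ of the resulting loops tend to that limit, by dominated convergence. ∎

## IV CROSSING OF A SADDLE-NODE CHANNEL

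**Lemma 2.** *Suppose that, for some value of $\lambda$, the point $\pi$ is fixed by $F=f^q$ and $|F'(\pi)|\ge1>|a_F(\pi)|>0$, where $a_F=\prod_{i<q}a\circ f^i$. Then there are $\theta<1$ and $C$ with the following property. For nearby complex $\lambda$, for any complex orbit $v_0,\dots,v_n$ of $F$ near $\pi$, and for small $w$, there is an orbit $(u_i,w_i)$ of $T^q$ such that $w_0=w$, $u_n=v_n$, and*

$$|u_i-v_i|\le C\theta^{2i}\|w\|^2,\qquad w_i=a_F(v_0)\cdots a_F(v_{i-1})\big(w+O(\|w\|^2)\big).$$

*This orbit is holomorphic in the data, and all bounds are independent of $n$.*

*Proof.* Write $T^q=(F(u)+\varphi,\ a_F(u)w+O(\|w\|^2))$, with $\varphi=O(\|w\|^2)$. Choose $\theta$ so that $\sup|a_F|<\theta<1$ and $|F'|\ge\theta$ near $\pi$.

Given a sequence $u_i$ satisfying the first bound, compute $w_i$ forwards. Then $\|w_i\|\le\theta^i\|w\|$. Next compute $\tilde u_i=F^{-1}(\tilde u_{i+1}-\varphi(u_i,w_i))$ backwards from $\tilde u_n=v_n$. This gives

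$$|\tilde u_i-v_i|\le C'\|w\|^2\sum_{k\ge i}\theta^{i-k-1}\theta^{2k}\le C\theta^{2i}\|w\|^2 .$$

The same sum shows that $u\mapsto\tilde u$ has Lipschitz constant $O(\|w\|^2)$ in the norm $\sup_i\theta^{-2i}|\cdot|$. Its fixed point is the required orbit. The formula for $w_i$ holds because the relative errors $O(|u_i-v_i|+\|w_i\|)$ are summable. ∎

Apply this lemma to the $O$-loops, along which backward orbits approach one another exponentially. We find that $X$, $\Phi/\mathcal A(0)$ and $\partial_yX(y,0)/\partial_yX(0,0)$ are bounded on a polydisc independent of $k$. Moreover, $\mathcal A(0)$ and $\partial_yX(0,0)$ tend to 0.

**A transversally attracting saddle-node.** Choose $i$ so that $R^i(c)$ is outside the orbit of $1/2$ at $\lambda_*$. On a small interval $I$ around $c$, consider the regular inverse branch

$$\psi=R\circ L^k\circ(L\circ R)^n\circ R^i .$$

The parity of $n$ is chosen so that $\psi'<0$. As $k\to\infty$, $\psi$ tends to the constant 1 on a fixed complex neighbourhood of $I\times\{\lambda_*\}$, uniformly in large $n$. Hence, for large $k$, the function $f-\psi$ is strictly concave in $u$ and strictly increasing in $\lambda$. Its maximum on $I$ vanishes at some $\lambda_0<\lambda_*$, which is as close to $\lambda_*$ as we wish. It is attained at a point $\pi$ near $c$, and $\pi>c$ because $f'(\pi)=\psi'(\pi)<0$.

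Let $F=\psi^{-1}\circ f=f^q$. At $\lambda_0$ we have

$$F(\pi)=\pi,\qquad F'(\pi)=1,\qquad F''(\pi)>0,\qquad \partial_\lambda F<0 .$$

The map $F$ is increasing to the right of $c$, and $F(u)>u$ for $u\ne\pi$. Also $|a_F(\pi)|=O(C^k\,0.9^n)$. Fix $k$, and then $n$, so that $\lambda_0>\lambda_*-\eta$, Lemma 1 applies at $\lambda_0$, and $0<|a_F(\pi)|<1$.

Pull back by $F$ a regular preimage of $p$, chosen beforehand in $I$ to the right of $c$. This gives a regular preimage $z$ of $p$ just to the right of $\pi$. For $\lambda<\lambda_0$, the orbit of $c$ crosses a channel near $\pi$. The number of steps it needs to reach or pass $z$ tends to infinity as $\lambda\uparrow\lambda_0$. At the jumps of this number we obtain $\lambda_j\uparrow\lambda_0$ and $N_j\to\infty$ with $F^{N_j}(c)=z$.

**Lemma 3.** *Along a subsequence, the iterate of $T$ which follows this orbit from $F(c)$ to $p$ has the form $\mathrm{diag}(1,\sigma_j)\circ\Gamma_j$. Here $\sigma_j$ is a real constant with $-\log|\sigma_j|\asymp N_j$. The maps $\Gamma_j$ converge to a symmetric local diffeomorphism, uniformly on a fixed complex neighbourhood of $(F(c),0)$ and for $|\lambda-\lambda_j|\le N_j^{-5}$. The first coordinate $d_j(\lambda)$ of $\Gamma_j(F(c),0)$ satisfies $d_j(\lambda_j)=0$ and $|d_j'(\lambda_j)|\to\infty$.*

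*Proof.* In this proof write $N=N_j$. At $\lambda_j$, put $z_i=F^{-i}(z)$ and $\Delta_i=(F^{-i})'(z)$ for $i<N$, and $z_N=c$. The intervals $(z_{i+1},z_i)$ are disjoint, so the distortion is bounded and $\Delta_i\asymp z_i-z_{i+1}$. Since $F(u)-u\asymp(u-\pi)^2+\lambda_0-\lambda_j$, we have $\lambda_0-\lambda_j\ge1/(CN^2)$. Hence

$$\sum\Delta_i\le C,\qquad\Delta_i\ge\frac1{CN^2},\qquad\Delta_{N-1}\asymp1 .$$

Perturb $z$ and $\lambda$ in the complex domain. The displacement $\epsilon_i$ of $z_i$ satisfies

$$\epsilon_{i+1}\le\frac{\Delta_{i+1}}{\Delta_i}(1+C\epsilon_i)\,\epsilon_i+C|\lambda-\lambda_j| .$$

By induction, $\epsilon_i\le2(\epsilon_0+CN^3|\lambda-\lambda_j|)\Delta_i$, provided that $\epsilon_0$ is less than a fixed small constant and $|\lambda-\lambda_j|\le N^{-4}$. In particular, $\sum\epsilon_i\le C$.

Let $\sigma_j$ be the product of $a$ along the unperturbed orbit. The perturbed product differs from it by a factor bounded above and below. Lemma 2, with a bounded number of steps added at each end, therefore gives a bounded cross form for $\Gamma_j$ on a fixed polydisc. Since $\Delta_{N-1}\asymp1$, it can be solved for $\Gamma_j$ on a fixed neighbourhood, with Jacobian bounded away from 0. Montel's theorem and Cauchy's estimate in $\lambda$ give the convergence.

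Finally,

$$\partial_\lambda F^N(c)=\sum_{i<N}\Delta_i^{-1}\,\partial_\lambda F(z_{i+1})\le-N/C,$$

whereas $\partial_\lambda z$ is bounded. ∎

The channel thus contracts $w$ exponentially, while its derivative along the diagonal stays bounded. We use it in two ways.

**The channel loop.** Go from the chart to $F(c)$ along the backward orbit $R^n(F(c))$, and then cross the channel. After the factor $\sigma_j$ is removed, the cross forms of these loops converge to a pair $(X,\Phi)$ of the form (4).

**The fold.** Go from a point $x_c$ of the chart to $c$ along $R^n(c)$, apply $T^q$, and then cross the channel. This sends $(x_c+\xi,W)$ to

$$\Big(d_j+k_j\xi^2+O(\xi^3)+O(\|W\|^2),\ \ \sigma_j\big(B_j(\xi)W+O(\|W\|^2)\big)\Big), \tag{6}$$

where $k_j\to k_c\ne0$, $B_j\to B$ and $B(0)\ne0$.

We may assume that $b_c=B'(0)/B(0)\neq0$. Otherwise, precede the fold by a loop with $b\ne0$ and by $n$ steps in the chart. In the original variable $\xi$, this adds $\gamma^{-n}(b+o(1))$ to $b_c$.

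## V FROM ONE PARAMETER TO THREE

In this section $\lambda=\lambda_0$. Precede a pair $(X,\Phi)$ by a loop $(X^0,\Phi^0)$ followed by $n$ steps in the chart. Put

$$\varepsilon=\gamma^{-n},\qquad s=\frac1{\nu^n\mathcal A^0(0)},\qquad Q=\frac{s^2}{\varepsilon\,\partial_yX^0(0,0)} .$$

Write the initial transverse coordinate as $sW$, and rescale the initial $x$ affinely. The cross form of the composition is then

$$\tilde X=\frac{X^0(y_1,sW)-X^0(0,0)}{\varepsilon\,\partial_yX^0(0,0)},\qquad\tilde\Phi=\Phi(y,\hat W), \tag{7}$$

where $y_1$ and $\hat W$ solve $y_1=\varepsilon X(y,\hat W)$ and $\hat W=\nu^n\Phi^0(y_1,sW)$. For small $\varepsilon$ and $s$, these equations are solved by contraction. They give

$$\tilde\Phi=\Phi+O(|\varepsilon|+|s|),\qquad\tilde X=X+h^0Q|W|^2+O\big((1+|Q|)(|\varepsilon|+|s|)\big) \tag{8}$$

on compact subsets of the polydisc of $(X,\Phi)$. These estimates are uniform over the $O$-loops. For a fixed loop, $\varepsilon$, $s$ and $Q$ tend to 0 as $n\to\infty$, by (3).

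A finite succession of such operations is called a *prefix*. Its *scale* is the product of their numbers $s$.

**Lemma 4.** *For every real $\beta$, there is a sequence of prefixes along which*

$$(\tilde X,\tilde\Phi)\to(X+\beta|W|^2,\ \Phi).$$

*Their scales can be made to converge to any prescribed element of $\mathbb R^*/\nu^{\mathbb Z}$. The distance of the added orbit segments from the diagonal tends to 0.*

*Proof.* Suppose $\beta\ne0$. For the $k$-th $O$-loop,

$$h^0Q=\Big(\frac{\gamma}{\nu^2}\Big)^n\frac{h^0}{\mathcal A^0(0)^2\,\partial_yX^0(0,0)} .$$

The last fraction tends to infinity in modulus, and $-1<\gamma/\nu^2<0$. So we can choose $n=n_k\to\infty$ with $h^0Q/\beta\in[\gamma^2/\nu^4,1]$. Then $Q$ is bounded and $s^2=Q\varepsilon\,\partial_yX^0\to0$. By (8), a subsequence adds $t\beta|W|^2$ to $X$, for some $t\in[\gamma^2/\nu^4,1]$. Repeat the operation with the remainder $(1-t)\beta$. The remainders decrease geometrically, and a diagonal sequence adds $\beta|W|^2$. Along each added segment, the distance from the diagonal is $O(s)$.

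By (8), the scale can now be adjusted with one more fixed loop and a large $n$, at an arbitrarily small cost. So it suffices to show that the values $\mathcal A(0)$ of loops are dense in $\mathbb R^*/\nu^{\mathbb Z}$. This group is a circle, since $\nu<0$. Two loops joined by $n$ steps form a loop with

$$\mathcal A(0)=\nu^n\,\mathcal A^0\big(\gamma^{-n}X^1(0,0)\big)\,\mathcal A^1(0).$$

Letting $n\to\infty$ shows that the closure of the set of values is a semigroup, hence a closed subgroup of the circle. Taking both loops equal to one with $b\ne0$ gives infinitely many distinct values. The subgroup is therefore the whole circle. ∎

**Lemma 5.** *After a suitable prefix, the channel loop satisfies $\kappa\,h_3\,e\ne0$.*

*Proof.* By Lemma 4, we may assume $h\ne0$. Apply (7) with a fixed loop and large $n$. By (3), $s=o(\varepsilon)$ and $Q=o(1)$. Rescale $W$ and $\tilde X$ by factors $1+O(\varepsilon)$, which does not affect the claim. At $y=0$ we then have

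$$\hat W=W+k\bar W^2+l|W|^2W+\dots,\qquad k=s(\kappa^0+o(1)),\quad l=\varepsilon(b^0h+o(1)).$$

Substitution in (7) gives

$$\tilde\kappa=\kappa+k,\qquad\tilde h_3=h_3+2hk+O(sQ),\qquad\tilde e=e+l-k^2 .$$

So a loop with $\kappa^0\ne0$ makes $\kappa$ and $h_3$ nonzero. A further loop with $b^0\ne0$ makes $e$ nonzero, and preserves the first two conditions. ∎

From now on, this prefix is included in the channel loop.

## VI THE RETURN MAP

Fix a large integer $\ell$ and real numbers $\beta$ and $m\ne0$. With $\tau=\gamma^{-\ell}$, define

$$\begin{aligned}\mathcal X(\xi,W)&=X(\tau(x_c+\xi),W)+\beta|W|^2,\\ \mathcal W(\xi,W)&=\frac{m\,B(\xi)}{B(0)\,\mathcal A(\tau x_c)}\ \overline{\Phi(\tau(x_c+\xi),W)} .\end{aligned}$$

Let $W_0$ be a small fixed point of $\mathcal W(0,\cdot)$. At $(0,W_0)$, put

$$A=\partial_W\mathcal W,\qquad\mathbf b=\partial_\xi\mathcal W,\qquad\mathbf c=-\partial_W\mathcal X/\partial_\xi\mathcal X .$$

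These are a real $2\times2$ matrix, a vector and a covector. Let $\chi_A$ be the characteristic polynomial of $A$.

**Proposition 6.** *Suppose $\chi_A(1)\ne0$. Then the family*

$$V'=AV+\mathbf bU,\qquad U'=\Lambda+U^2+\mathbf cV' \tag{9}$$

*is a limit of maps $J\circ T^{n}$ written in suitable local coordinates. The convergence is $C^\infty$ on compact sets of $(U,V,\Lambda)$. For each approximation, $\lambda$ is an affine function of $\Lambda$ with values near $\lambda_0$, and the orbits concerned stay in $(0,1)^3$.*

*Proof.* Choose $n_j\asymp N_j$ so that, along a subsequence, $\nu(\lambda_j)^{n_j}\sigma_j^2$ has a finite nonzero limit. Follow this itinerary:

1. a prefix from Lemma 4;
2. the channel loop;
3. $\ell$ steps in the chart;
4. the fold;
5. $n_j+n_0$ steps in the chart, and then $J$.

Label an initial point by $(\xi,W)$, where $sW$ is its transverse coordinate, $s$ is the scale of the prefix, and $x_c+\xi$ is its abscissa after stage 3. These are local coordinates, since $\partial_yX\ne0$.

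After stage 3, the transverse coordinate is $O(\sigma_j)$. Put $\delta=\gamma^{-n_j-n_0}$. By (6), the return map satisfies

$$\begin{aligned}\mathcal X_j(\xi',W')&=c_1\delta^{-1}\big(d_j+k_j\xi^2+O(\xi^3)\big)+c_2+\mathcal R_j(\xi,W),\\ W'&=\mathcal W_j(\xi,W).\end{aligned}$$

The constants $c_1\ne0$ and $c_2$ come from the normalization in (7). On a fixed complex domain, (3) gives

$$\mathcal R_j=O(\sigma_j^2/\delta)=O(|\gamma/\nu|^{n_j})\to0 .$$

As $j\to\infty$, the pair $(\mathcal X_j,\mathcal W_j)$ converges, uniformly for $|\lambda-\lambda_j|\le N_j^{-5}$. The limit of $\mathcal W_j$ is $B\overline{\tilde\Phi}$ multiplied by $s^{-1}\nu^{\ell+n_0}\lim\nu^{n_j}\sigma_j^2$. By Lemma 4, the prefix and $n_0$ can be chosen so that the limit pair is arbitrarily close to $(\mathcal X,\mathcal W)$. By a diagonal argument, we may continue as if they were equal.

Since $\chi_A(1)\ne0$, the map $\mathcal W_j(0,\cdot)$ has a fixed point $W_j(\lambda)\to W_0$. Put $\xi=\delta U$ and $W=W_j+\delta V$. By Cauchy's estimates, $\mathcal R_j$ varies by $o(\delta)$ for bounded $(U,V)$. We obtain

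$$\begin{aligned}V'&=AV+\mathbf bU+o(1),\\ \partial_\xi\mathcal X\,U'+\partial_W\mathcal X\,V'&=\delta^{-2}D_j(\lambda)+c_1k_cU^2+o(1),\end{aligned}$$

where $D_j=c_1d_j+O(\delta)$.

The function $D_j$ is holomorphic and bounded on a disc of radius $N_j^{-5}$, whereas $\delta$ is exponentially small in $N_j$. By Lemma 3, $D_j(\lambda_j)=O(\delta)$ and $|D_j'(\lambda_j)|\to\infty$. So $D_j$ has a simple real zero within $O(\delta)$ of $\lambda_j$. Near this zero, $\delta^{-2}D_j$ is asymptotically affine in $\lambda$ wherever it is bounded. A common rescaling of $U$ and $V$ gives (9). The convergence holds on complex domains, hence with all derivatives.

The underlying diagonal orbits lie in $[f^2(c),f(c)]$, which is a compact subset of $(0,1)$ because $\lambda_0<\lambda_*$. The actual orbits are within $O(|W_0|)+o(1)$ of them, so they stay in the cube. ∎

At a fixed point of (9) with $U=U_0$, the characteristic polynomial is

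$$\chi(t)=(t-2U_0)\,\chi_A(t)-t\,\mathbf c\,\mathrm{adj}(t-A)\,\mathbf b. \tag{10}$$

**Lemma 7.** *For large $\ell$ of suitable parity, every real monic cubic near $(t-1)^3$ equals $\chi$ for some choice of $(m,W_0,\beta,U_0)$. This choice depends continuously on the cubic and satisfies $\chi_A(1)\det A\ne0$. Moreover, $W_0\to0$ as $\ell\to\infty$.*

*Proof.* With coefficients evaluated at $y=\tau x_c$, the fixed point equation is

$$W=m\big(\bar W+\kappa W^2+\kappa_3|W|^2\bar W+\dots\big).$$

Divide its imaginary part by $\rho=\mathrm{Im}\,W$. The implicit function theorem at $W=0$, $m=-1$ gives a branch of solutions, analytic in $(\rho,\tau)$:

$$W_0=\Big(\frac{\kappa\rho^2}2+O(\rho^4),\ \rho\Big),\qquad m=-1+e\rho^2+O(\rho^4),$$

$$A=\begin{pmatrix}-1&2\kappa\rho\\-2\kappa\rho&1\end{pmatrix}+O(\rho^2).$$

Differentiation along the branch gives $(1-A)\,\partial_\rho W_0=(\partial_\rho m/m)\,W_0$. Computing $\det(1-A)$ on the basis $(1,0)$, $\partial_\rho W_0$, we find

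$$\chi_A(1)=-4e\rho^2+O(\rho^3)\ne0 .$$

Next, $\mathbf b=(b_c+O(\tau))W_0+O(\tau\rho^2)$. Hence, up to a factor $1+o(1)$ in each entry,

$$\mathbf b=b_c\Big(\frac{\kappa\rho^2}2,\ \rho\Big),\qquad A\mathbf b=b_c\Big(\frac{3\kappa\rho^2}2,\ \rho\Big).$$

By (4), the gradient of $\mathcal X$ in $W$ can be written as

$$\beta'W_0+\big(-3h_3\rho^2+O(\rho^3),\ 0\big),$$

where $\beta'-2\beta$ does not depend on $\beta$. Replace $\beta$ and $\rho$ by the parameters

$$p_1=-\frac{b_c\,\beta'\rho^2}{\tau\,\partial_yX(0,0)},\qquad p_2=\frac{3b_c\,\kappa h_3\,\rho^4}{\tau\,\partial_yX(0,0)} .$$

Since $\gamma<0$, the parity of $\ell$ can be chosen so that $p_2<0$. Let $\ell\to\infty$ with $(p_1,p_2)$ near $(8,-8)$. Then $\rho\to0$, and

$$\mathbf{cb}\to p_1+\tfrac12p_2,\qquad\mathbf cA\mathbf b\to p_1+\tfrac32p_2,\qquad\chi_A\to t^2-1 .$$

By analyticity, these limits hold in $C^1$. Since $\mathrm{adj}(t-A)=t+A-\mathrm{tr}A$, the polynomial (10) tends to

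$$(t-2U_0)(t^2-1)-\big(p_1+\tfrac12p_2\big)t^2-\big(p_1+\tfrac32p_2\big)t .$$

This is an affine isomorphism from the space of $(U_0,p_1,p_2)$ onto the monic cubics. It sends $(-\frac12,8,-8)$ to $(t-1)^3$. The inverse function theorem concludes the proof. ∎

## VII FROM THE RETURN MAP TO CLOSED CURVES AND CHAOS

**Approximation of a flow.** Fix $\ell$ as in Lemma 7. Given a real $\alpha$ and a small $\varepsilon>0$, choose

$$\chi(t)=(t-1)^3+\varepsilon\alpha(t-1)^2+\varepsilon^2(t-1).$$

The covectors $\mathbf c$ and $\mathbf cA$ are independent. Otherwise $\mathbf c$ would annihilate an eigenvector of $A$, and by (10) its eigenvalue would be a root of $\chi$. This is impossible for small $\varepsilon$, since $\chi_A(1)\ne0$ at $\varepsilon=0$. As $A$ is invertible, three consecutive values of $U$ are therefore global coordinates for (9).

Put $\zeta=U-U_0$, and let $\mathsf S$ be the shift on sequences. Elimination of $V$ from (9) gives

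$$\chi(\mathsf S)\zeta=\chi_A(\mathsf S)\zeta^2+\chi_A(1)\Lambda+\text{const}.$$

With $\zeta=-\varepsilon^3v/(2\chi_A(1))$ and $\mathsf D=(\mathsf S-1)/\varepsilon$, this becomes

$$\mathsf D^3v+\alpha\mathsf D^2v+\mathsf Dv=\mu-v^2/2+O(\varepsilon),$$

where $\mu$ is a nonconstant affine function of $\Lambda$. Thus, in the coordinates $(v,\mathsf Dv,\mathsf D^2v)$, the map (9) is $\mathrm{id}+\varepsilon(\mathcal V+O(\varepsilon))$, where $\mathcal V$ is the vector field of

$$\dddot v+\alpha\ddot v+\dot v+v^2/2=\mu. \tag{11}$$

The equilibria of (11) are $E_\pm=(\pm\sqrt{2\mu},0,0)$. At $\alpha=0$ and $\mu=\mu_K=4950/19^3$ they are saddle-foci, and the following three facts are known. All three are stated in the introduction of [18].

- A branch of the one-dimensional manifold $W^u(E_-)$ lies in the one-dimensional manifold $W^s(E_+)$ [16].
- The two-dimensional manifolds $W^u(E_+)$ and $W^s(E_-)$ have a topologically transverse intersection [17].
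- The vector $\mathbf s(\alpha,\mu)\in\mathbb R^2$ which measures the splitting of the first connection has an invertible derivative [18].

The next lemma combines the usual analysis of such a cycle with that of a saddle-focus loop [19]. We give the argument because only $\mu$ is allowed to vary.

**Lemma 8.** *For small fixed $\alpha>0$, there are transverse discs whose first return maps for (11) converge in $C^1$, after rescaling, to $(Y,Z)\mapsto(0,M-Z^2)$. The convergence is uniform for bounded $(Y,Z,M)$, and $\mu$ is affine in $M$.*

*Proof.* Let $\mu$ run over $[\mu_K,\mu_K+\sqrt\alpha]$. Then $\mathbf s$ does not vanish, its argument stays bounded, and its modulus goes from order $\alpha$ to order $\sqrt\alpha$. The branch of $W^u(E_-)$ passes near $E_+$ and leaves a small cylinder around it, at a small positive height above $W^u(E_+)$. The exit angle varies by an amount of order $|\log\alpha|$.

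By the second fact, $W^s(E_-)$ contains an analytic arc which crosses this thin band of the cylinder. The exit point must meet that arc, but cannot stay on it. So $E_-$ has a homoclinic orbit at some $\mu_0$, and by analyticity its splitting $\Sigma(\mu)$ vanishes there to finite order.

Write the eigenvalues at $E_-$ as $\lambda_u$ and $\lambda_u(-\vartheta\pm i\omega)$. Their sum is $-\alpha$, so $\vartheta$ is slightly larger than $1/2$. For small $\alpha$, there are no resonances up to any prescribed order. The family can therefore be linearized with any prescribed finite smoothness [20].

Take a half-plane section with radial coordinate $\varrho$ and unstable coordinate $z$. The return map has the form

$$\varrho'=\varrho_0+O(z^\vartheta),\qquad z'=\Sigma(\mu)+K\varrho z^\vartheta\cos(\omega\log z+\phi)+O(z^{2\vartheta}),\qquad K\ne0 .$$

The remainders keep their orders under $\partial_\varrho$ and $z\partial_z$, and gain a factor $|\log z|$ under $\partial_\mu$.

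The equations $\varrho'=\varrho$ and $\partial_zz'=0$ have solutions $(\varrho_k,z_k)$ with $z_k\to0$. At these points, $|\partial_z^2z'|\asymp z_k^{\vartheta-2}$, and $z'-\Sigma$ has order $z_k^\vartheta$ with alternating sign. Put

$$\varrho=\varrho_k+z_k^{3/2-\vartheta}\,Y,\qquad z=z_k-2Z/\partial_z^2z' .$$

The map becomes $(0,M-Z^2)+O(z_k^{\vartheta-1/2})$, where $M=-\frac12(z'-z_k)\,\partial_z^2z'$ is evaluated at $(\varrho_k,z_k)$.

For $k$ of one parity, $M$ vanishes at some $\mu_k\to\mu_0$ with $|\Sigma(\mu_k)|\asymp z_k^\vartheta$. Since $\Sigma$ has finite order, $|\Sigma'(\mu_k)|\gg z_k^\vartheta|\log z_k|$. Since $z_k^{2-\vartheta}\ll z_k^\vartheta$, the derivative $\Sigma'$ is constant up to a factor $1+o(1)$ on the interval around $\mu_k$ where $M$ is bounded. So $M$ is asymptotically affine in $\mu$. ∎

**Proof of the Theorem.** For $0\le M\le1.9$, the map $(Y,Z)\mapsto(0,M-Z^2)$ sends the rectangle $|Y|\le1$, $|Z|\le M+0.01$ into its interior. For $M_i<M<M_{i+1}$, its chain recurrent set there consists of hyperbolic cycles of orders $1,2,\dots,2^i$. The last one is attracting, and each of the others has a multiplier less than $-1$. For $M>M_\infty$ the entropy is positive [15], so some iterate stretches each of two disjoint $Z$-intervals strictly across both [22].

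These properties are stable on the compact parameter sets of the Theorem. Fix a disc from Lemma 8 whose return map shares them. Suspending the rectangle and rounding its boundary gives a solid torus $\mathcal T_M$, into which the flow enters transversally. A cycle of order $2^k$ becomes a hyperbolic closed orbit which winds $2^k$ times. A negative unstable multiplier makes its local unstable manifold a Möbius band.

Now choose $\varepsilon$ small, and then a sufficiently accurate approximation $G=J\circ T^n$ from Proposition 6. Then $G=\mathrm{id}+\varepsilon(\mathcal V+o(1))$ in $C^1$, and $\lambda$ is affine in $M$. Since $J$ is an involution commuting with $T$, the even power $G^{2\lfloor1/(2\varepsilon)\rfloor}$ is an iterate $T^P$. It is arbitrarily $C^1$-close to the time-one map of (11). This proves (a).

Hyperbolic closed orbits are normally hyperbolic circles of the time-one map. They persist together with their invariant manifolds, and they remain locally maximal [21]. The chain recurrent set is upper semicontinuous, so every orbit of $T^P$ in $\mathcal T_M$ eventually stays near one of these circles. It then converges to that circle. This proves (b).

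For (c), join the successive points of each orbit of $G$ by segments. The crossings of this broken line with the disc depend continuously on the initial point. Two consecutive crossings are related by the return map of the flow, up to an error $o(1)$. Apply the intermediate value theorem repeatedly to an arc which crosses the two stretched strips. Every binary itinerary is then realized. The return times are bounded, so the number of separated orbits grows exponentially and the entropy is positive. ∎

## VIII CONCLUSION

The route to chaos observed in [1] has been proved to occur in the globally coupled model, with any prescribed number of length doublings of an ICC. The doubling values are spaced as in the quadratic family, to any prescribed accuracy. The intervals concerned accumulate at $\lambda_*\approx1.484$, well beyond the value $1.1805$ at which the attractor followed in [1] disappears.

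The curves obtained are small and their cyclic order is large. They are not the particular curves plotted in [1], whose doublings remain numerical observations. The first model of [1] is not covered, since the proof uses a cycle on the diagonal which is repelling along it and attracting across it. The intervals depend on $N$, and the existence of a single infinite cascade in (1) remains open.
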